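\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cases}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}
\title[The rate $O(\ep)$ for Neumann type problems]
{A short proof of the $O(\ep)$ homogenization rate
for convex Hamilton--Jacobi equations
with Neumann type boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mitake and Ni proved that convex Hamilton--Jacobi equations on periodically
perforated domains homogenize at the rate $O(\ep)$ under an oblique derivative
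or a prescribed contact angle boundary condition. We give a short,
self-contained proof which uses no Skorokhod problem, Lagrangian or metric
function. A comparison principle for infima of subsolutions and the
Borsuk--Ulam theorem show directly that the solutions at the scales $\ep$ and
$\ep/2$ differ by $O(\ep)$. The same argument covers both boundary conditions,
and every convex oblique one.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, let $\Omega\subset\R^n$ be a connected open set of class $C^1$
with $\Omega+\Z^n=\Omega$, and put $\Omega_\ep:=\ep\Omega$ for $\ep>0$. We
study the limit $\ep\to0$ in the problem
\begin{numcases}{}
u^\ep_t+H\left(\frac{x}{\ep},Du^\ep\right)=0
 & in $\Omega_\ep\times(0,\infty)$, \label{eq:1}\\
B\left(\frac{x}{\ep},Du^\ep\right)=0
 & on $\partial\Omega_\ep\times(0,\infty)$, \label{eq:2}\\
u^\ep(\cdot,0)=u_0 & on $\ol\Omega_\ep$. \label{eq:3}
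\end{numcases}
The standing assumptions on $H$ and $u_0$ are:
\begin{itemize}
\item[(A1)] $H=H(y,p)$ is continuous on $\R^n\times\R^n$ and $\Z^n$-periodic
in $y$;
\item[(A2)] $H(y,p)\to\infty$ as $|p|\to\infty$, uniformly in $y$;
\item[(A3)] $H$ is convex in $p$;
\item[(A4)] $u_0$ is bounded and Lipschitz continuous on $\R^n$.
\end{itemize}
Let $\nu$ be the outer unit normal of $\Omega$. The \emph{oblique derivative}
and the \emph{prescribed contact angle} boundary conditions correspond to
\[
B_{\rm N}(y,p):=\gamma(y)\cdot p-g(y),\qquad
B_{\rm C}(y,p):=\nu(y)\cdot p-\cos\theta(y)\,|p|,
\]
where, respectively,
\begin{itemize}
\item[(A5)] $\gamma$ and $g$ are continuous and $\Z^n$-periodic on
$\partial\Omega$, and $\gamma\cdot\nu>0$;
\item[(A6)] $\theta:\partial\Omega\to[\frac\pi2,\pi)$ is continuous and
$\Z^n$-periodic.
\end{itemize}
We need only the following property, which the two have in common:
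\begin{itemize}
\item[(B)] $B\in C(\partial\Omega\times\R^n)$ is $\Z^n$-periodic in $y$ and
convex in $p$, and for some $\kappa>0$,
\[
B(y,p+\lambda\nu(y))\ge B(y,p)+\kappa\lambda
\quad\text{for all } y\in\partial\Omega,\ p\in\R^n,\ \lambda\ge0.
\]
\end{itemize}
For $B_{\rm N}$ take $\kappa=\min\gamma\cdot\nu$. For $B_{\rm C}$, which is
convex because $\cos\theta\le0$, take $\kappa=1-\max|\cos\theta|$.

By $u^\ep$ we mean the unique viscosity solution of
\eqref{eq:1}--\eqref{eq:3} which is bounded on bounded time intervals (see
Remark \ref{rem:exist}). The qualitative theory goes back to Horie and Ishii
\cite{HI}. The effective Hamiltonian $\ol H\in C(\R^n)$ assigns to $p$ the
only constant for which the cell problem
\begin{equation}\label{eq:cell}
H(y,p+D\chi)=\ol H(p)\ \text{ in }\Omega,\qquad
B(y,p+D\chi)=0\ \text{ on }\partial\Omega
\end{equation}
has a periodic viscosity solution $\chi\in C(\ol\Omega)$. The limit of $u^\ep$
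is the unique Lipschitz viscosity solution $u$ of
\begin{equation}\label{eq:limit}
u_t+\ol H(Du)=0\ \text{ in }\R^n\times(0,\infty),\qquad u(\cdot,0)=u_0 .
\end{equation}

In the whole space, Capuzzo-Dolcetta and Ishii \cite{CDI} obtained the rate
$O(\ep^{1/3})$ without convexity. For convex $H$, Mitake, Tran and Yu
\cite{MTY} proved $u^\ep-u\ge-C\ep$, and Cooperman \cite{C} proved a two-sided
bound with a logarithmic loss. Tran and Yu \cite{TY} reached the optimal rate
$O(\ep)$ by adapting the work of Burago \cite{Bu} on periodic metrics. Han,
Jing, Mitake and Tran \cite{HJMT} carried this method over to state
constraints on perforated domains; for more recent developments see, for
example, \cite{DEHZ,SY}.

The work closest to this paper is that of Mitake and Ni \cite{MN}, who proved
the rate $O(\ep)$ for $B_{\rm N}$ and $B_{\rm C}$. Theirs is the only earlier
proof we know. They represent $u^\ep$ as the value of a control problem for
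reflected trajectories, governed by the Skorokhod problem, with a separate
Lagrangian for each boundary condition. They then construct minimizers, bound
their velocities and reflection terms, define metric functions, and extend
them across the holes. Finally they show, by cutting, reparametrizing and
reconnecting trajectories, that these functions are almost subadditive and
almost superadditive.

We replace the control theory by one statement about the equation at unit
scale,
\begin{equation}\label{eq:E}
w_t+H(x,Dw)=0\ \text{ in }\Omega\times(0,\infty),\qquad
B(x,Dw)=0\ \text{ on }\partial\Omega\times(0,\infty).
\end{equation}
Let $\cS_K$ be the set of viscosity subsolutions of \eqref{eq:E} which are
$K$-Lipschitz on $\ol\Omega\times[0,\infty)$.

\begin{thm}\label{thm:point}
Assume {\rm(A1)--(A3)} and {\rm(B)}. For each $K>0$ there is $R>0$ with the
following property. If $w\in\cS_K$ is a viscosity solution of \eqref{eq:E},
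$x\in\ol\Omega$ and $h>0$, then there is $y\in\ol\Omega$ with $|y-x|\le Rh$
such that
\[
v(x,h)-v(y,0)\le w(x,h)-w(y,0)\quad\text{for all } v\in\cS_K .
\]
\end{thm}

What matters is that $y$ does not depend on $v$. From Theorem \ref{thm:point}
we derive the main result, whose cases (i) and (ii) are
\cite[Theorem 1.2]{MN}.

\begin{thm}\label{thm:main}
Assume {\rm(A1)--(A4)} and {\rm(B)}. There is $C>0$, depending only on
$\Omega$, $H$, $B$ and $\|Du_0\|_{L^\infty(\R^n)}$, such that the solutions
$u^\ep$ of \eqref{eq:1}--\eqref{eq:3} and $u$ of \eqref{eq:limit} satisfy
\[
\|u^\ep-u\|_{L^\infty(\ol\Omega_\ep\times[0,\infty))}\le C\ep
\quad\text{for all }\ep>0.
\]
In particular, this holds
\begin{enumerate}
\item[{\rm(i)}] for $B=B_{\rm N}$ under {\rm(A5)};
\item[{\rm(ii)}] for $B=B_{\rm C}$ under {\rm(A6)}.
\end{enumerate}
\end{thm}

Iterating Theorem \ref{thm:point} gives a polygonal curve along which the
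increments of $w$ control those of every $v\in\cS_K$, up to a constant. The
curve may cross the holes. Its pieces may also be translated freely, since a
bounded displacement changes a Lipschitz function by a bounded amount. So no
connecting paths are needed, and no time has to be saved for them. Doubling
and halving such curves yields $|u^\ep-u^{\ep/2}|\le C\ep$, and a geometric
series ends the proof.

Several ideas are borrowed. Doubling and halving a curve is Burago's strategy
\cite{Bu}, which is applied to metric functions in \cite{TY,HJMT,MN}, and
Lemma \ref{lem:cut} is the topological lemma used in those papers. That an
infimum of subsolutions of a convex equation is a subsolution is due to Barron
and Jensen \cite{BJ}. With Neumann type conditions on bounded domains, this
fact, the regularization of subsolutions and the comparison principle are
developed by Ishii \cite{I11,I13} and by Barles, Ishii and Mitake \cite{BIM}.
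Section \ref{sec:comp} is a direct proof of the variant we need. The curves of
Section \ref{sec:curve} are a coarse form of the calibrated curves of weak KAM
theory (see \cite{FS,I11}). Our contribution is to obtain them from the
comparison principle alone, and to use them to compare the solutions at two
scales. No result of \cite{MN,HJMT,TY} is assumed.

\bigskip
\noindent\textbf{Notation.}
We set $Q:=\Omega\times(0,\infty)$ and $\nabla:=(D,\partial_t)$. For $z=(x,t)$
and $P=(p,\tau)$ in $\R^n\times\R$, we write
\[
F(z,P):=\tau+H(x,p),\qquad G(z,P):=B(x,p).
\]
Lipschitz constants refer to the Euclidean distance. The support function of a
compact convex set $E$ is $\sigma_E(z):=\max_{P\in E}P\cdot z$. Assumptions
(A1)--(A4) and (B) are in force from now on, and all constants may depend on
$\Omega$, $H$ and $B$.

\bigskip
\noindent\textbf{Organization.}
Section \ref{sec:comp} contains the comparison principle. The Lipschitz
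estimate and Theorem \ref{thm:point} are deduced from it in Section
\ref{sec:basic}. In Section \ref{sec:curve} we compare solutions at two
scales, and in Section \ref{sec:main} we prove Theorem \ref{thm:main}.

\section{Comparison principle}\label{sec:comp}

We use the definition of viscosity solutions by semidifferentials, which is
equivalent to the one by $C^1$ test functions. A vector $P$ is a
\emph{supergradient} of $v$ at $\hat z$ if
$v(z)\le v(\hat z)+P\cdot(z-\hat z)+o(|z-\hat z|)$ as $z\to\hat z$ in the
domain of $v$. \emph{Subgradients} are defined by the opposite inequality.

\begin{defn}
A function $v\in C(\ol Q)$ is a subsolution of \eqref{eq:E} if, for every
supergradient $P$ of $v$ at a point $z=(x,t)$ with $t>0$, either $F(z,P)\le0$,
or $x\in\partial\Omega$ and $G(z,P)\le0$. It is a supersolution if the same
holds for subgradients with both inequalities reversed, and a solution if it
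is both.
\end{defn}

In this section $\cF$ is a nonempty family of subsolutions with a common
Lipschitz constant, and
\[
U:=\inf_{v\in\cF}v
\]
is assumed to be finite. Thus $U$ is Lipschitz continuous. We shall use an
elementary fact, which is proved by mollification: a Lipschitz function $f$ on
an open convex set has its gradient a.e.\ in a compact convex set $E$ if and
only if $f(z)-f(z')\le\sigma_E(z-z')$ for all $z,z'$.

\begin{lem}\label{lem:smooth}
Let $z_0\in\ol\Omega\times(0,\infty)$ and $\delta>0$. On some neighborhood of
$z_0$ in $\ol Q$, the function $U$ is a uniform limit of $C^1$ functions $U_k$
with uniformly bounded gradients such that
\[
F(z,\nabla U_k(z))\le\delta,\qquad\text{and}\qquad
G(z,\nabla U_k(z))\le\delta\ \text{ if } z\in\partial\Omega\times(0,\infty).
\]
\end{lem}

\begin{proof}
Let first $z_0$ be a boundary point. After a $C^1$ change of the space
variables and a translation, $z_0=0$ and $\ol Q$ coincides near $0$ with
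$\{z\cdot e\ge0\}$, where $e$ is a spatial unit vector. All points below are
close to $0$. Let $\Gamma:=e^\perp$, and let $P_\Gamma$ be the orthogonal
projection of $P$ onto $\Gamma$.

Gradients are transformed by a continuous invertible matrix, under which $e$
corresponds to an inner normal vector. Hence the transformed $F$ and $G$ are
continuous, and convex in $P$, and by (B) the function
$\lambda\mapsto G(z,P+\lambda e)$ decreases strictly from $+\infty$ to
$-\infty$. Let $K$ be a common Lipschitz constant of $\cF$ in the new
variables. Since $P_\Gamma$ includes the time component of $P$, (A2) gives
$M\ge K$ such that
\begin{equation}\label{eq:M}
F(z,P)\le0\ \text{ and }\ |P_\Gamma|\le K\quad\Longrightarrow\quad|P|\le M.
\end{equation}

\smallskip
\emph{Step 1. If $v\in\cF$ and $v|_\Gamma$ is differentiable at
$\hat z\in\Gamma$ with gradient $q\in\Gamma$, then there is $\lambda\in\R$
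such that $F(\hat z,q+\lambda e)\le0$ and $G(\hat z,q+\lambda e)\le0$.}

Suppose not, and let $\lambda_0$ be the zero of
$\lambda\mapsto G(\hat z,q+\lambda e)$. Then $F(\hat z,q+\lambda e)>0$ for all
$\lambda\ge\lambda_0$. If $\lambda_1$ is slightly smaller than $\lambda_0$,
then $P:=q+\lambda_1e$ satisfies
\begin{equation}\label{eq:ray}
G(\hat z,P)>0,\qquad F(\hat z,P+\lambda e)>0\ \text{ for all }\lambda\ge0.
\end{equation}
The compact convex set $A:=\{S\mid |S|\le K,\ F(\hat z,S)\le0\}$ contains all
limits of gradients of $v$ at interior points tending to $\hat z$, and it is
disjoint from the ray $P+[0,\infty)e$. Strict separation gives $\xi$ with
$\sigma_A(\xi)<P\cdot\xi$ and $\xi\cdot e\ge0$. Adding a small multiple of $e$
to $\xi$, we may assume $\xi\cdot e>0$. Now $\nabla v\cdot\xi\le P\cdot\xi$
a.e.\ near $\hat z$, so there $v(z)-P\cdot z$ is nonincreasing in the
direction $\xi$. Let $\pi$ be the linear projection onto $\Gamma$ along $\xi$.
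Since $P_\Gamma=q$, we get, as $z\to\hat z$ with $z\cdot e\ge0$,
\[
v(z)-P\cdot z\le v(\pi z)-P\cdot\pi z=v(\hat z)-P\cdot\hat z+o(|z-\hat z|).
\]
Thus $P$ is a supergradient of the subsolution $v$ at $\hat z$, contradicting
\eqref{eq:ray}.

\smallskip
\emph{Step 2. Extension and mollification.}
Consider the compact convex sets
\[
E:=\{P\mid |P|\le M,\ F(0,P)\le\delta/2\},\qquad
E_0:=\{P\in E\mid G(0,P)\le\delta/2\}.
\]
Let $O$ be an open ball centered at $0$, so small that $F(\cdot,P)$ and
$G(\cdot,P)$ oscillate by at most $\delta/2$ in $O$ whenever $|P|\le M$. Put
$O^+:=O\cap\{z\cdot e\ge0\}$. For $v\in\cF$ we have $\nabla v\in E$ a.e.\ in
$O^+$. By Step 1 and \eqref{eq:M}, at almost every point of $O\cap\Gamma$ the
gradient of $v|_\Gamma$ equals $P_\Gamma$ for some $P\in E_0$. Therefore
\begin{align*}
v(z)-v(z')&\le\sigma_E(z-z')&&\text{for } z,z'\in O^+,\\
v(z)-v(z')&\le\sigma_{E_0}(z-z')&&\text{for } z,z'\in O\cap\Gamma.
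\end{align*}
Both inequalities pass to the infimum $U$. By the second one, the function
\[
z\mapsto\inf\{U(z')+\sigma_{E_0}(z-z')\mid z'\in O\cap\Gamma\}
\]
equals $U$ on $O\cap\Gamma$, and its gradient lies in $E_0$ a.e.\ because
$\sigma_{E_0}$ is subadditive. We use it to extend $U$ to $O\setminus O^+$.
Then $U$ is Lipschitz in $O$, with $\nabla U\in E$ a.e.\ in $O$ and
$\nabla U\in E_0$ a.e.\ in $O\setminus O^+$. Set
\[
U_k(z):=\int U(z+z'/k)\,\omega(z')\,dz',
\]
where $\omega$ is a smooth probability density with compact support in
$\{z'\cdot e<0\}$. For large $k$, convexity gives $\nabla U_k\in E$ in
$\frac12O$ and $\nabla U_k\in E_0$ on $\frac12O\cap\Gamma$. By the choice of
$O$, these functions have the required properties.

If $z_0$ is an interior point, translate it to $0$ and take for $M$ a common
Lipschitz constant of $\cF$. As above, $\nabla U\in E$ a.e.\ in a small ball
$O$, and it suffices to mollify.
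\end{proof}

Step 1 turns the boundary condition into a convex constraint on the tangential
gradient. This is in the spirit of the flux-limited conditions of Imbert and
Monneau \cite{IM}.

\begin{prop}[Comparison principle for infima]\label{prop:comp}
Let $w$ be a supersolution such that $U-w$ is bounded above on
$\ol\Omega\times[0,T]$ for each $T>0$. Then
\[
U-w\le\mu:=\sup_{\ol\Omega}\,(U-w)(\cdot,0)\quad\text{on }\ol Q.
\]
\end{prop}

\begin{proof}
Patching local defining functions of $\Omega$ by a partition of unity on the
torus, we obtain a periodic $\rho\in C^1(\R^n)$ whose gradient on
$\partial\Omega$ is a positive multiple of $\nu$. Fix $T>0$, let $K$ be a
Lipschitz constant of $U$, and set
\[
\psi(x,t):=-(K+1)\sqrt{1+|x|^2}-a\rho(x)-b(1+t)-\frac1{T-t}
\quad\text{for }0\le t<T.
\]
By (B), we can fix $a$ so large that $G(z,\nabla\psi)\le-1$ for
$x\in\partial\Omega$. We then fix $b$ so large that $F(z,\nabla\psi)\le-1$ and
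$U-\psi\ge|x|+(T-t)^{-1}$ on $\ol\Omega\times[0,T)$. It is enough to show, for
each $\delta\in(0,1)$, that
\[
\Phi:=(1-\delta)U+\delta\psi-w=(U-w)-\delta(U-\psi)\le\mu
\quad\text{on }\ol\Omega\times[0,T).
\]
If this fails, $\Phi$ attains its maximum at some
$z_0\in\ol\Omega\times(0,T)$. With $U_k$ from Lemma \ref{lem:smooth}, put
$\varphi_k:=(1-\delta)U_k+\delta\psi-|z-z_0|^2$. Then $w-\varphi_k$ has local
minima relative to $\ol Q$ at points $z_k\to z_0$. By convexity and the bound
on $\nabla U_k$,
\[
F(z_k,\nabla\varphi_k(z_k))\le(1-\delta)\delta-\delta+o(1)=-\delta^2+o(1),
\]
and the same estimate holds for $G$ whenever $z_k$ is a boundary point. This
is impossible for a supersolution.
\end{proof}

\section{Basic properties of solutions}\label{sec:basic}

\begin{lem}\label{lem:barrier}
For each $L\ge0$ there is $C_L\ge0$ such that $f(x)-C_Lt$ is a subsolution
whenever $f:\R^n\to\R$ is $L$-Lipschitz.
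\end{lem}

\begin{proof}
Let $p$ be a supergradient of $f|_{\ol\Omega}$ at $x$. If $x\in\Omega$, then
$|p|\le L$. If $x\in\partial\Omega$, then $p\cdot\xi\ge-L|\xi|$ when
$\xi\cdot\nu(x)<0$, and hence when $\xi\cdot\nu(x)\le0$. So
$p=q-\lambda\nu(x)$ with $q\perp\nu(x)$, $|q|\le L$ and $\lambda\ge-L$. If
moreover $B(x,p)>0$, then (B) gives $\lambda\le\max\{0,B(x,q)/\kappa\}$. Thus,
unless $x\in\partial\Omega$ and $B(x,p)\le0$, the vector $p$ lies in a ball
which depends only on $L$. Take for $C_L$ a bound of $|H|$ for $p$ in this
ball.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:point}}]
We may assume $w(x,h)=0$. Let $\cF$ consist of the functions $v-v(x,h)$ with
$v\in\cS_K$, together with the cone
\[
(y,s)\mapsto-(K+1)|y-x|+C_{K+1}(h-s),
\]
which is a subsolution by Lemma \ref{lem:barrier}. These functions have a
common Lipschitz constant and vanish at $(x,h)$, and $w$ is one of them. Hence
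their infimum $U$ is finite and $U\le w$, with equality at $(x,h)$. By
Proposition \ref{prop:comp}, $\sup_{\ol\Omega}(U-w)(\cdot,0)=0$. Since $U$
lies below the cone and $w$ is $K$-Lipschitz,
\[
(U-w)(y,0)\le Rh-|y-x|,\qquad\text{where } R:=K+C_{K+1}.
\]
The supremum is therefore attained at some $y$ with $|y-x|\le Rh$. At this
point $w(y,0)=U(y,0)\le v(y,0)-v(x,h)$ for all $v\in\cS_K$.
\end{proof}

For the Lipschitz estimate, recall that any $x,y\in\Omega$ are joined in
$\Omega$ by a path of length at most $C_\Omega|x-y|$. For small $|x-y|$ this
follows from the $C^1$ regularity and the periodicity. For $|x-y|\le2\sqrt n$
it then follows from connectedness and compactness modulo $\Z^n$. In general,
one passes through a point of $\Omega$ in each lattice cube met by the segment
from $x$ to $y$. A continuous function whose supergradients are bounded by
$K_0$ in an open set is locally $K_0$-Lipschitz there. Consequently:
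\begin{itemize}
\item[(L)] a continuous function on $\ol Q$ or on $\ol\Omega$ whose
supergradients at interior points are bounded by $K_0$ is
$C_\Omega K_0$-Lipschitz.
\end{itemize}

\begin{prop}[Lipschitz estimate]\label{prop:lip}
Let $f:\R^n\to\R$ be bounded and $L$-Lipschitz. Let $w$ be a solution of
\eqref{eq:E}, bounded on bounded time intervals, with $w(\cdot,0)=f$ on
$\ol\Omega$. Then $w\in\cS_K$, where $K$ depends only on $L$.
\end{prop}

\begin{proof}
Lemma \ref{lem:barrier} and Proposition \ref{prop:comp} give $w\ge f-C_Lt$.
Put $M:=C_L+1$ and
\[
v(x,t):=\max_{0\le r\le t}\{w(x,t-r)-Mr\}.
\]
This function is continuous and bounded on bounded time intervals, $v\ge w$,
and $v(\cdot,0)=f$. For $t>0$ a maximizer $r$ satisfies $r<t$, because
$f(x)-Mt<w(x,t)$. So $v$ is touched from below at $(x,t)$ by
$w(\cdot,\cdot-r)-Mr$, which is a subsolution near $(x,t)$. Hence $v$ is a
subsolution.

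Since $v+Mt$ is nondecreasing in $t$, every supergradient $(p,\tau)$ of $v$ at
a point of $Q$ satisfies $-M\le\tau\le-H(x,p)$. By (A1) and (A2) this bounds
$(p,\tau)$ in terms of $L$, and (L) gives $v\in\cS_K$. Proposition
\ref{prop:comp} now yields $v\le w$, that is, $w=v$.
\end{proof}

\begin{rem}\label{rem:exist}
Propositions \ref{prop:comp} and \ref{prop:lip} show that such a solution is
unique. For existence, consider all subsolutions which are bounded on bounded
time intervals, equal $f$ at $t=0$, and lie above $f-C_Lt$. By the last proof,
each of them lies below another one which belongs to $\cS_K$. Their supremum
is thus in $\cS_K$, and it is a solution by Perron's argument.
\end{rem}

\section{Calibrated curves}\label{sec:curve}

Fix $K>0$ and let $R$ be given by Theorem \ref{thm:point}. From now on each
element of $\cS_K$ is extended, in any way, to a $K$-Lipschitz function on
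$\R^n\times[0,\infty)$.

\subsection{Construction of the curves}

\begin{prop}\label{prop:curve}
There is $C_*>0$, depending only on $K$, with the following property. For each
solution $w\in\cS_K$ and each $(x,t)\in\R^n\times(0,\infty)$, there is a
continuous curve $\zeta(s)=(\eta(s),t-s)$, $0\le s\le t$, with $\eta(0)=x$,
such that
\begin{equation}\label{eq:cal}
v(z)-v\big(z+\zeta(b)-\zeta(a)\big)\le w(\zeta(a))-w(\zeta(b))+C_*
\end{equation}
for all $v\in\cS_K$, $0\le a\le b\le t$ and $z\in\R^n\times[b-a,\infty)$.
\end{prop}

\begin{proof}
Write $t=mh$ with an integer $m$ and $0<h\le1$, and pick $x_0\in\ol\Omega$
with $|x_0-x|\le\sqrt n$. For $j=0,\dots,m-1$, let $x_{j+1}$ be the point
given by Theorem \ref{thm:point} for $x_j$ and the solution
$w(\cdot,\cdot+t-(j+1)h)$. Put $z_j:=(x_j,t-jh)$. If $v\in\cS_K$, then also
$v(\cdot+k,\cdot+s)\in\cS_K$ for $k\in\Z^n$ and $s\ge0$, so
\[
v(x_j+k,s+h)-v(x_{j+1}+k,s)\le w(z_j)-w(z_{j+1}).
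\]
Summing over consecutive indices, we obtain
\begin{equation}\label{eq:chain}
v(z_i+\xi)-v(z_j+\xi)\le w(z_i)-w(z_j)
\end{equation}
whenever $i\le j$, $\xi\in\Z^n\times\R$, and the time component of $z_j+\xi$
is nonnegative.

Let $\eta$ be the piecewise affine interpolation of $\eta(jh):=x_j+x-x_0$.
Then $\zeta$ is $(R+1)$-Lipschitz. If $b-a\le1$, then \eqref{eq:cal} holds as
soon as $C_*\ge2K(R+1)$. Otherwise, let $ih$ and $jh$ be the first and the
last multiple of $h$ in $[a,b]$. Choose $\xi\in\Z^n\times\R$ so that $z_i+\xi$
has the same time component as $z$ and $|z_i+\xi-z|\le\sqrt n$. Since
$(j-i)h\le b-a$, inequality \eqref{eq:chain} applies. Each of its four points
lies within $\sqrt n+2(R+1)$ of the corresponding point in \eqref{eq:cal}.
Hence \eqref{eq:cal} holds with $C_*:=4K(\sqrt n+2R+2)$.
\end{proof}

\subsection{Subadditivity and superadditivity}

The next lemma is Burago's cutting lemma \cite{Bu}. As noted in \cite{C}, it
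is a form of the Hobby--Rice theorem \cite{HR}. We include the usual proof,
which \cite{TY} attributes to Burago and Perelman. It rests on the
Borsuk--Ulam theorem: every continuous odd map from the unit sphere
$S^d\subset\R^{d+1}$ to $\R^d$ has a zero.

\begin{lem}\label{lem:cut}
Let $\zeta:[0,T]\to\R^d$ be continuous. There are
$0=s_0\le\dots\le s_{d+1}=T$ and $I\subset\{1,\dots,d+1\}$ such that the
increments $\Delta_i:=\zeta(s_i)-\zeta(s_{i-1})$ satisfy
\[
\sum_{i\in I}\Delta_i=\sum_{i\notin I}\Delta_i=\frac{\zeta(T)-\zeta(0)}2 .
\]
\end{lem}

\begin{proof}
For $\alpha\in S^d$ put $s_i:=T(\alpha_1^2+\dots+\alpha_i^2)$. The map
$\alpha\mapsto\sum_i\operatorname{sgn}(\alpha_i)\Delta_i$ is odd, and it is
continuous because $\Delta_i\to0$ as $\alpha_i\to0$. Take a zero $\alpha$ of
this map and $I:=\{i\mid\alpha_i>0\}$.
\end{proof}

\begin{prop}\label{prop:double}
Let $w_1,w_2\in\cS_K$ be solutions such that $|w_2(2x,0)-2w_1(x,0)|\le A$ for
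all $x\in\R^n$. Then
\[
|w_2(2z)-2w_1(z)|\le A+(n+2)C_*\quad\text{for all } z\in\R^n\times[0,\infty).
\]
\end{prop}

\begin{proof}
Put $W(z):=w_2(2z)-2w_1(z)$, and fix $z=(x,t)$ with $t>0$.

\smallskip
\emph{Subadditivity.} Let $\zeta$ be the curve of Proposition \ref{prop:curve}
for $w_1$ and $z$, and let $\Delta:=\zeta(t)-\zeta(0)$. Apply \eqref{eq:cal}
with $v=w_2$ and $[a,b]=[0,t]$ at the two points $2z$ and $2z+\Delta$. The sum
of the two inequalities is
\[
w_2(2z)-w_2(2z+2\Delta)\le2\big(w_1(z)-w_1(z+\Delta)\big)+2C_* .
\]
Since $z+\Delta$ has time component $0$, we get
$W(z)\le W(z+\Delta)+2C_*\le A+2C_*$.

\smallskip
\emph{Superadditivity.} Now let $\zeta$ be the curve for $w_2$ and $2z$, and
let $\Delta:=\frac12(\zeta(2t)-\zeta(0))$. Take $s_i$, $\Delta_i$ and $I$ from
Lemma \ref{lem:cut} with $d=n+1$. Move from $z$ to $z+\Delta$ by adding the
increments $\Delta_i$, $i\in I$, one after another. The time component
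decreases from $t$ to $0$, so \eqref{eq:cal} applies with $v=w_1$ at each
step, and
\[
w_1(z)-w_1(z+\Delta)\le
\sum_{i\in I}\big(w_2(\zeta(s_{i-1}))-w_2(\zeta(s_i))+C_*\big).
\]
The same holds with the complement of $I$ in place of $I$. Adding the two
inequalities gives
\[
2\big(w_1(z)-w_1(z+\Delta)\big)\le w_2(2z)-w_2(2z+2\Delta)+(n+2)C_* .
\]
Hence $W(z)\ge W(z+\Delta)-(n+2)C_*\ge-A-(n+2)C_*$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\emph{Step 1. The rate.}
Let $L:=\|Du_0\|_{L^\infty(\R^n)}$. The function
$w^\ep(z):=\ep^{-1}u^\ep(\ep z)$ solves \eqref{eq:E} with the $L$-Lipschitz
initial datum $f^\ep(x):=\ep^{-1}u_0(\ep x)$. By Proposition \ref{prop:lip},
$w^\ep\in\cS_K$ with $K$ independent of $\ep$. We extend $w^\ep$ as in Section
\ref{sec:curve}, which also extends $u^\ep$ to a $K$-Lipschitz function on
$\R^n\times[0,\infty)$. Every point of $\R^n$ is within $\sqrt n$ of $\Omega$,
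so
\begin{equation}\label{eq:init}
|w^\ep(\cdot,0)-f^\ep|\le(K+L)\sqrt n\quad\text{on }\R^n .
\end{equation}
As $f^{\ep/2}(2x)=2f^\ep(x)$, Proposition \ref{prop:double} applies to
$w_1=w^\ep$ and $w_2=w^{\ep/2}$ with $A=3(K+L)\sqrt n$. With
$C:=A+(n+2)C_*$, it gives
\[
|u^{\ep/2}(\ep z)-u^\ep(\ep z)|
=\frac\ep2\,|w^{\ep/2}(2z)-2w^\ep(z)|\le\frac{C\ep}2
\]
for all $z\in\R^n\times[0,\infty)$ and $\ep>0$. Fix $\ep$ and put
$\ep_k:=2^{-k}\ep$. Summing a geometric series, we see that $u^{\ep_k}$
converges uniformly to a Lipschitz function $\bar u$, and that
\[
|u^\ep-\bar u|\le C\ep\quad\text{on }\R^n\times[0,\infty).
\]

\smallskip
\emph{Step 2. The limit.}
If the qualitative convergence $u^\ep\to u$ is taken as known, as it is in
\cite{MN}, then $\bar u=u$ and we are done. It is also quick to check directly
that $\bar u$ solves \eqref{eq:limit}.

By \eqref{eq:init}, $\bar u(\cdot,0)=u_0$. Fix $x,p\in\R^n$ and $0<h<t$, and
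let $\chi$ be a periodic solution of \eqref{eq:cell}. Then
$\ell(y,s):=p\cdot y+\chi(y)-s\ol H(p)$ solves \eqref{eq:E}. By (A2) and (L),
$\ell\in\cS_{K'}$ for some $K'\ge K$; let $R'$ be the corresponding constant
in Theorem \ref{thm:point}. Choose $x_k\in\ol\Omega$ with $\ep_kx_k\to x$.
Apply Theorem \ref{thm:point} at $x_k$, with time step $h/\ep_k$, to the two
solutions $\ell$ and $w^{\ep_k}(\cdot,\cdot+(t-h)/\ep_k)$, in both orders.
Multiplying by $\ep_k$ and passing to the limit along a subsequence, we find
points $y,y'$ within $R'h$ of $x$ such that
\begin{align*}
\bar u(x,t)-\bar u(y,t-h)-p\cdot(x-y)&\le-h\ol H(p),\\
\bar u(x,t)-\bar u(y',t-h)-p\cdot(x-y')&\ge-h\ol H(p).
\end{align*}
Let $h\to0$. If $(p,\tau)$ is a supergradient of $\bar u$ at $(x,t)$, the
first left-hand side is at least $\tau h+o(h)$, so $\tau+\ol H(p)\le0$. If
$(p,\tau)$ is a subgradient, the second left-hand side is at most
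$\tau h+o(h)$, so $\tau+\ol H(p)\ge0$. Thus $\bar u$ is a Lipschitz viscosity
solution of \eqref{eq:limit}, and $\bar u=u$. \qed

\end{document}
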